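\documentclass[a4paper,11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{A short proof of the favourite distance bounds in 3-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ points in Euclidean $3$-space is given a favourite distance $r(x)>0$.
Let $f_3(n)$ be the largest possible number of ordered pairs $(x,y)$ of these points with $y$ at distance $r(x)$ from $x$.
Swanepoel (2020) proved that $f_3(n)-\lceil n^2/4+5n/2\rceil$ lies between $1$ and $12$ for large $n$, and that an extremal set then lies on a circle and its axis, apart from at most $2$ points.
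We give a short, self-contained proof of these results and of the accompanying stability theorem.
Its main step is a single count of non-collinear triples, which replaces the induction in the original proof and gives a stability inequality valid for all $n$.
\end{abstract}

\section{Introduction}
Consider a finite set $S\subset\bR^3$ together with a function $r\colon S\to(0,\infty)$.
Their \emph{favourite distance digraph} has vertex set $S$, and has an arc $(x,y)$ whenever the Euclidean distance from $x$ to $y$ equals $r(x)$.
Write $e_r(S)$ for the number of arcs, and $f_3(n)$ for the maximum of $e_r(S)$ over all pairs $(S,r)$ with $\abs{S}=n$.

The study of $f_3(n)$ goes back to Avis, Erd\H{o}s and Pach \cite{AEP}, who proved that $f_3(n)=n^2/4+O(n^{2-b})$ for some $b>0$.
Swanepoel \cite{Sw3} determined it up to an additive constant, and our purpose is to give a simpler proof of his result.

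\begin{maintheorem}[Swanepoel \cite{Sw3}]\label{thm:bounds}
If $n$ is large enough, then
\[
\left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+1\leq f_3(n)\leq\left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+12.
\]
\end{maintheorem}

The same argument gives the two structural theorems of \cite{Sw3}.
As in that paper, we call $(S,r)$ a \emph{suspension} if there is a circle $\CC$ with axis $\CL$ such that $S\subset\CC\cup\CL$ and, for every $x\in S\cap\CL$, the sphere of radius $r(x)$ about $x$ contains $\CC$.

\begin{maintheorem}[Swanepoel \cite{Sw3}]\label{thm:extremal}
If $n$ is large enough, then every pair $(S,r)$ with $\abs{S}=n$ and $e_r(S)=f_3(n)$ becomes a suspension when at most $2$ of its points are deleted.
\end{maintheorem}

\begin{maintheorem}[Swanepoel \cite{Sw3}]\label{thm:stability}
Given $\varepsilon>0$, there are $\delta>0$ and $n_0$ with the following property.
Every pair $(S,r)$ with $\abs{S}=n\geq n_0$ and $e_r(S)>(\frac14-\delta)n^2$ becomes a suspension when fewer than $\varepsilon n$ of its points are deleted.
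Moreover, if $\CC$ and $\CL$ are the circle and axis of this suspension, then $\abs{S\cap\CC}$ and $\abs{S\cap\CL}$ both differ from $n/2$ by less than $\varepsilon n$.
\end{maintheorem}

For the problem in higher dimensions, see Erd\H{o}s and Pach \cite{EP} and Swanepoel \cite{Swhigh}.
The variant in $\bR^3$ where $r(x)$ is the largest distance from $x$ to a point of $S$ was settled for large $n$ by Csizmadia \cite{Cs}.

The only earlier proof of Theorem~\ref{thm:bounds} that we know of is the one in \cite{Sw3}.
It first obtains $f_3(n)\leq n^2/4+O(n^{5/3})$ by induction, with two applications of the K\H{o}v\'ari--S\'os--Tur\'an Theorem \cite{KST} in each step.
A second pass through the estimates shows that a largest suspension in a nearly extremal set contains either almost all or almost none of the points, and a further application of the K\H{o}v\'ari--S\'os--Tur\'an Theorem excludes the second possibility.
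We replace all of this by one inequality (Theorem~\ref{thm:linear}), proved by a direct count.
It contains Theorem~\ref{thm:stability}, and it shows at once that an extremal set has only a bounded number of exceptional points.

This inequality and its proof are what is new here.
The construction for the lower bound, the idea of dividing $S$ into an axis, a circle and a remainder, the estimates in Proposition~\ref{prop:count}, and the closing calculation for at most two exceptional points all come from \cite{Sw3}; we include their proofs.
Counting triples in neighbourhoods is the method of \cite{KST}, and treating degenerate neighbourhoods separately is a familiar device in incidence geometry; see for example Elekes and T\'oth \cite{ET}.

Section~\ref{sec:suspensions} explains how we look for a suspension in a given set, and presents the construction.
Section~\ref{sec:linear} contains the main inequality, from which the three theorems are deduced in Section~\ref{sec:main}.

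\section{Suspensions}\label{sec:suspensions}
For $A,B\subseteq S$, let $e_r(A,B)$ be the number of arcs that start in $A$ and end in $B$.
We repeatedly use two facts.
\begin{itemize}
\item[(i)] A line meets a sphere or a circle in at most two points.
In particular, no point has three out-neighbours on a line.
\item[(ii)] The points equidistant from three distinct points lie on a line.
In particular, three non-collinear points have at most two common out-neighbours.
\end{itemize}

Let $(S,r)$ be any pair with $\abs{S}=n\geq1$.
Choose a point $y_0\in S$ and a line $\CL$ for which the set $L$ of in-neighbours of $y_0$ on $\CL$ is as large as possible.
Let $\CC$ be the circle traced out by $y_0$ under rotation about $\CL$, where we allow $\CC=\{y_0\}$ if $y_0\in\CL$.
Put
\[
C=S\cap\CC,\qquad T=S\setminus(L\cup C),\qquad \ell=\abs{L},\quad c=\abs{C},\quad t=\abs{T}.
\]
Each $x\in L$ is at distance $r(x)>0$ from every point of $\CC$.
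Hence $L$ and $C$ are disjoint, and $n=\ell+c+t$.
If $c\geq2$, then $\CC$ is a proper circle and $S\setminus T$ is a suspension.
We keep this notation in all upper bounds below.

\begin{proposition}\label{prop:count}
For every pair $(S,r)$ we have $e_r(S)\leq \ell c+\ell+4c+5t+e_r(C\cup T,T)$.
\end{proposition}
\begin{proof}
Two spheres through $y_0$ with distinct centres on $\CL$ meet exactly in $\CC$.
So a point outside $\CC$ has at most one in-neighbour in $L$, and $e_r(L,S)\leq\ell c+\ell+t$.

A point with three out-neighbours in $C$ lies on $\CL$ and has $y_0$ as an out-neighbour, so it belongs to $L$.
Thus every point of $C\cup T$ has at most two out-neighbours in $C$, and by (i) at most two in $L$.
This gives $e_r(C\cup T,L\cup C)\leq4(c+t)$.
All remaining arcs go from $C\cup T$ to $T$.
\end{proof}

It is convenient to abbreviate
\[
F(n):=\left\lfloor\frac{(n+5)^2}{4}\right\rfloor=\left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+6.
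\]
This is the largest product of two integers with sum $n+5$, and Theorem~\ref{thm:bounds} says that $F(n)-5\leq f_3(n)\leq F(n)+6$.
The lower bound comes from the following suspension.

\begin{theorem}[Swanepoel \cite{Sw3}]\label{thm:construction}
If $n\geq13$, then $f_3(n)\geq F(n)-5$.
\end{theorem}
\begin{proof}
Take a circle of radius $1$, and identify its axis with $\bR$, with the centre at $0$.
We place $a=\lfloor(n-3)/2\rfloor\geq5$ points on the axis and $b=n-a\geq8$ points on the circle.
Each point $x$ on the axis gets $r(x)=\sqrt{1+x^2}$, which produces $ab$ arcs to the circle.

On the axis, begin with $0,\pm1,\pm u$, where $u=\sqrt2-1$.
These five points span the four arcs $(0,\pm1)$, $(1,-u)$ and $(-1,u)$.
Then repeatedly add the point $x+r(x)$, where $x$ is the largest point so far, until there are $a$ points.
They span at least $a-1$ arcs.

By a \emph{square} we mean the vertex set of a square inscribed in the circle; distinct squares are disjoint.
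A chord of length $\sqrt{1+u^2}$ subtends an angle $\varphi$ at the centre with $\cos\varphi=(1-u^2)/2=u$, so $\pi/4<\varphi<\pi/2$.
Hence a square $Q$ and its rotations $Q^\pm$ through $\pm\varphi$ are distinct.
Take $\lfloor b/4\rfloor\geq2$ squares, including $Q^+$ and $Q^-$ but not $Q$, and give their vertices the distance $\sqrt2$.
Make up the total of $b$ with at most three vertices of $Q$, and give these the distance $\sqrt{1+u^2}$.
A point of the first kind has arcs to $\pm1$ and to two vertices of its own square.
A point of the second kind has arcs to $\pm u$ and to one vertex of each of $Q^\pm$.

Altogether there are at least $ab+(a-1)+4b=(a+4)(b+1)-5=F(n)-5$ arcs.
\end{proof}

\section{An upper bound with a linear error term}\label{sec:linear}
By Proposition~\ref{prop:count}, it remains to count the arcs from $C\cup T$ to $T$.
A point with many in-neighbours either has many of them on one line or accounts for many non-collinear triples.
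The first case is kept in check by (i), since the points of that line receive few arcs themselves, and the second by (ii).

\begin{theorem}\label{thm:linear}
Every pair $(S,r)$ with $\abs{S}=n\geq1$ satisfies
\[
e_r(S)\leq\frac{n^2}{4}+59n-\frac{nt}{20}-\frac{(\ell-c)^2}{4}.
\]
\end{theorem}
\begin{proof}
Let $M$ be a largest collinear subset of $T$ whose points have a common out-neighbour (possibly $M=\emptyset$).
Put $m=\abs{M}$ and $k=\max\{m,n/5\}$.
The choice of $L$ ensures that $m\leq\ell$, and it follows that
\begin{equation}\label{eq:fifth}
k(t-m)\leq nt/5.
\end{equation}
Indeed, this is clear if $k=n/5$.
Otherwise $\ell\geq m>n/5$, so $t<4n/5$ and $m(t-m)\leq t^2/4\leq nt/5$.

For $y\in T\setminus M$, let $N(y)$ be the set of in-neighbours of $y$ in $C\cup T$, and define the real number $s(y)$ by $\abs{N(y)}=k+2+s(y)$.
A line contains at most $m+2$ points of $N(y)$, namely at most $m$ from $T$ and at most two from $C$.
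So if $s(y)>0$, the number of ordered non-collinear triples in $N(y)$ is at least
\[
\abs{N(y)}\bigl(\abs{N(y)}-1\bigr)\bigl(\abs{N(y)}-m-2\bigr)\geq k^2s(y).
\]
The lower bound $k^2s(y)$ holds trivially if $s(y)\leq0$.
By (ii), each non-collinear triple lies in $N(y)$ for at most two points $y$.
Therefore
\[
\sum_{y\in T\setminus M}s(y)\leq\frac{2n^3}{k^2}\leq50n.
\]
By (i), at most $2n$ arcs end in $M$.
Together with \eqref{eq:fifth}, this gives
\[
e_r(C\cup T,T)\leq2n+(k+2)(t-m)+50n\leq\frac{nt}{5}+54n.
\]
Since $\ell+4c+5t\leq5n$, Proposition~\ref{prop:count} now yields $e_r(S)\leq\ell c+nt/5+59n$.
The theorem follows because $4\ell c=(n-t)^2-(\ell-c)^2\leq n^2-nt-(\ell-c)^2$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}
\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We may assume that $\varepsilon\leq1/2$.
Choose $\delta>0$ with $40\delta+\sqrt{8\delta}\leq\varepsilon$, and let $n\geq59/\delta$.
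By Theorem~\ref{thm:linear}, $nt/20+(\ell-c)^2/4<2\delta n^2$, and so $t+\abs{\ell-c}<\varepsilon n$.
Hence $\abs{2c-n}=\abs{c-\ell-t}<\varepsilon n$.
In particular $c>n/4>1$, so $S\setminus T$ is a suspension.
Finally, $\ell\leq\abs{S\cap\CL}\leq\ell+t$, so $2\abs{S\cap\CL}$ also differs from $n$ by at most $t+\abs{\ell-c}<\varepsilon n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $n\geq4\cdot10^9$; we make no attempt to optimise this value.
By Theorem~\ref{thm:construction}, $e_r(S)>n^2/4+5n/2$.
Theorem~\ref{thm:linear} then gives $t\leq1180$ and $(\ell-c)^2\leq236n$.
Thus $2c\geq n-1180-\sqrt{236n}>2$, and $S\setminus T$ is a suspension.

Suppose that $t\geq3$.
By (i) and (ii), any three points of $T$ have at most two common in-neighbours in $C$.
Apply the inequality $j\leq2+\binom{j}{3}$ to the number $j$ of out-neighbours in $T$ of each point of $C$, and sum, to get $e_r(C,T)\leq2c+2\binom{t}{3}$.
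Also, $e_r(T,T)\leq t(t-1)$.
Proposition~\ref{prop:count} now gives
\[
e_r(S)\leq\ell c+\ell+6c+\frac{t^3+14t}{3}\leq(\ell+6)(c+1)-6+t^3.
\]
The two factors have sum $n-t+7\leq n+4$, and $t^3\leq1180^3<n/2$.
Therefore $e_r(S)<(n+4)^2/4-6+n/2<n^2/4+5n/2$, a contradiction.
Hence $t\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
In view of Theorem~\ref{thm:construction}, only the upper bound remains.
Let $n\geq4\cdot10^9$ and $e_r(S)=f_3(n)$.
We have just seen that $t\leq2$.
Inserting the trivial estimate $e_r(C\cup T,T)\leq t(c+t-1)$ into Proposition~\ref{prop:count}, we obtain
\[
e_r(S)\leq(\ell+t+4)(c+1)+t^2+3t-4\leq F(n)+6=\left\lceil\frac{n^2}{4}+\frac{5n}{2}\right\rceil+12,
\]
since the two factors have sum $n+5$.
\end{proof}

\end{document}
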